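\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\RR{\mathbb{R}}

\title{Non-collapsing in fully nonlinear curvature flows by translation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the non-collapsing theorem of Andrews, Langford and McCoy for embedded hypersurfaces moving with a homogeneous degree one speed: The interior sphere curvature is a subsolution of the linearized flow when the speed is concave, and the exterior sphere curvature is a supersolution when it is convex. We write down explicit barriers for the sphere curvature, using the signed distance from a translate of the hypersurface to the hypersurface itself. Their differential inequality follows from the chain rule and the interlacing of eigenvalues. No function of two points is differentiated, and the evolution equation for the second fundamental form is not used.
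\end{abstract}

\maketitle

\section{Introduction}

Let $X:M^n\times[0,T)\to\RR^{n+1}$ be a smooth family of embeddings of a compact manifold without boundary, and suppose that
\begin{equation}\label{eq:flow}
\frac{\partial X}{\partial t}=-F\nu .
\end{equation}
Here $\nu$ is the unit normal pointing out of the open region $\Omega_t$ bounded by $M_t=X(M,t)$. The speed $F$ is a smooth symmetric function of the principal curvatures, defined on a symmetric convex cone $\Gamma$, monotone increasing, and homogeneous of degree one. As usual we also regard $F$ as a function of the second fundamental form $h$; concavity and convexity mean the same thing from either point of view \cite{Davis}.

For mean-convex mean curvature flow, White \cite{White} and Sheng and Wang \cite{SW} showed that the hypersurfaces do not collapse on the scale of their curvature, and Andrews \cite{A12} found a proof by the maximum principle. Andrews, Langford and McCoy \cite{ALM} extended the estimate to concave and convex speeds, in the form of a differential inequality for the curvature of touching spheres. Our purpose is to give a simpler proof of their theorem. For $y\neq x$ put
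\[
Z(x,y,t)=\frac{2\langle X(x,t)-X(y,t),\nu(x,t)\rangle}{|X(x,t)-X(y,t)|^2},
\]
which is the curvature of the sphere or hyperplane through $X(y,t)$ tangent to $M_t$ at $X(x,t)$.

\begin{definition}[\cite{ALM}]
The \emph{interior} and \emph{exterior sphere curvatures} are, respectively,
\[
\overline Z(x,t)=\sup_{y\neq x}Z(x,y,t)\qquad\text{and}\qquad \underline Z(x,t)=\inf_{y\neq x}Z(x,y,t).
\]
\end{definition}

We compute in orthonormal frames, and write $\dot F^{ij}=\partial F/\partial h_{ij}$. This matrix is non-negative definite by monotonicity. Set
\[
\Box=\partial_t-\dot F^{ij}\nabla_i\nabla_j,\qquad |\nabla f|_F^2=\dot F^{ij}\nabla_if\,\nabla_jf .
\]
The \emph{linearized flow} is the equation
\begin{equation}\label{eq:lin}
Lf:=\Box f-\dot F^{ij}h_{ip}h_{pj}\,f=0 .
\end{equation}
A continuous function $u$ is a \emph{viscosity subsolution} of \eqref{eq:lin} if $L\phi(x_0,t_0)\leq0$ whenever $t_0>0$ and $\phi$ is a $C^2$ function which equals $u$ at $(x_0,t_0)$ and satisfies $\phi\geq u$ at all nearby points with $t\leq t_0$. It is a \emph{viscosity supersolution} if $-u$ is a viscosity subsolution.

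The result we prove is the following:

\begin{theorem}[Andrews--Langford--McCoy]\label{thm:main}
Let $X$ be an embedded solution of \eqref{eq:flow}. For concave $F$, the function $\overline Z$ is a viscosity subsolution of \eqref{eq:lin}. For convex $F$, the function $\underline Z$ is a viscosity supersolution of \eqref{eq:lin}.
\end{theorem}

No sign is assumed for $F$. When $F$ is positive, the non-collapsing estimate follows as in \cite{ALM}:

\begin{corollary}\label{cor:nc}
Let $X$ be an embedded solution of \eqref{eq:flow} with $F>0$. Then $\sup_M\overline Z/F$ is non-increasing in time if $F$ is concave, and $\inf_M\underline Z/F$ is non-decreasing if $F$ is convex.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor:nc}]
The speed satisfies $LF=0$ \cite[Theorem 3.7]{A94}. Suppose that $F$ is concave and $\overline Z<CF$ at time $t_1$. For $\varepsilon>0$ the function $\phi=(C+\varepsilon(t-t_1))F$ has $L\phi=\varepsilon F>0$, so there is no first time after $t_1$ at which $\overline Z$ reaches $\phi$. Let $\varepsilon\to0$, and then let $C$ decrease to $\sup_M(\overline Z/F)(\cdot,t_1)$. For convex $F$, apply the same argument to $-\underline Z$.
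\end{proof}

The proof of Theorem \ref{thm:main} in \cite{ALM} consists of two computations. If the supremum defining $\overline Z$ is approached as $y\to x$, it uses the evolution equation for $h$, and so Simons' identity. If the supremum is attained at some $y\neq x$, it computes the Hessian of $Z$ on $M\times M$, substitutes the critical point conditions, and finds the sign of the remaining terms by a careful choice of frames at $x$ and $y$. Later treatments streamline this last step by reflecting one tangent space onto the other, but still rest on the two-point computation; see \cite{AL,SZ}, and \cite{Brendle} and \cite[Chapter 12]{ACGL} for the mean curvature flow.

Our proof needs neither computation. The idea is to hold the \emph{chord} $v=X(y,t)-X(x,t)$ fixed as $x$ and $t$ vary. Then $Z$ becomes $-2\langle v,\nu\rangle/|v|^2$, which is an exact solution of \eqref{eq:lin}. The endpoint $X+v$ does not stay on $M_t$, and we correct for this using its signed distance from $M_t$. The corrected function is a lower barrier for $\overline Z$. It satisfies a differential inequality for every chord, whether extremal or not, so one computation covers both cases.

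\section{Interlude: The Distance from a Translate}

Restricting the distance function of one solution to another solution is a familiar way to prove containment principles. The comparison of eigenvalues below has a precedent in the work of Ambrosio and Soner \cite{AS} on higher codimension. The closest antecedent is due to Colding and Minicozzi \cite[Section 2]{CM}, who estimate the Laplacian, along one hypersurface, of the distance to another in terms of an extreme principal curvature times the squared gradient. Lemma \ref{lem:translate} is a fully nonlinear counterpart of that estimate at distance zero. To handle the nonlinearity we take from \cite{ALM} the idea of using the coefficients $\dot F^{ij}$ at only one of the two points, together with inequality \eqref{eq:concave}.

We need just two evolution equations:
\begin{equation}\label{eq:basic}
\Box X=0,\qquad L\nu=0 .
\end{equation}
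The first follows from $\nabla_i\nabla_jX=-h_{ij}\nu$ and Euler's relation $\dot F^{ij}h_{ij}=F$. For the second, $\partial_t\nu=\nabla F$, while the Weingarten and Codazzi equations give $\dot F^{ij}\nabla_i\nabla_j\nu=\nabla F-\dot F^{ij}h_{ip}h_{pj}\nu$. If $F$ is concave, Euler's relation also gives
\begin{equation}\label{eq:concave}
F(A)\leq F(h)+\dot F^{ij}(A_{ij}-h_{ij})=\dot F^{ij}A_{ij}
\end{equation}
for every symmetric matrix $A$ with eigenvalues in $\Gamma$.

Let $\rho(\cdot,t)$ be the signed distance from $M_t$, negative in $\Omega_t$. It is $1$-Lipschitz in space, and smooth in space and time near the evolving hypersurface. At a point $X(y,t)$ we have $D\rho=\nu_y$ and $\partial_t\rho=F_y$, where the subscript indicates evaluation at $(y,t)$. The Hessian $D^2\rho$ at that point has $\nu_y$ in its kernel, and restricts to the second fundamental form on the tangent space. For a fixed vector $v\in\RR^{n+1}$ define
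\[
\sigma_v(x,t)=\rho\big(X(x,t)+v,\,t\big).
\]

\begin{lemma}\label{lem:translate}
If $F$ is concave and $X(x,t)+v=X(y,t)$, then at $(x,t)$
\[
\Box\sigma_v\leq\kappa_{\max}(y,t)\,|\nabla\sigma_v|_F^2 ,
\]
where $\kappa_{\max}$ denotes the largest principal curvature.
\end{lemma}

\begin{proof}
Let $\kappa_1\leq\dots\leq\kappa_n$ be the principal curvatures at $(y,t)$. The bilinear form
\[
B=D^2\rho+\kappa_n\,\nu_y\otimes\nu_y
\]
on $\RR^{n+1}$ has eigenvalues $\kappa_1\leq\dots\leq\kappa_n\leq\kappa_n$. Write $B_{ij}$ for its restriction to the tangent space at $x$. Since $\Box(X+v)=0$ and $\nabla_i\sigma_v=\langle\nu_y,\nabla_iX\rangle$, the chain rule gives
\[
\Box\sigma_v-\kappa_n|\nabla\sigma_v|_F^2=F_y-\dot F^{ij}B_{ij}.
\]
By the min-max principle, restricting a symmetric form to a hyperplane cannot decrease its $i$th smallest eigenvalue (this is one half of Cauchy's interlacing theorem). So the $i$th smallest eigenvalue of $(B_{ij})$ is at least $\kappa_i$. Lowering it to $\kappa_i$ for each $i$, without changing the eigenvectors, we obtain a matrix $A\leq(B_{ij})$ with $F(A)=F_y$. Monotonicity and \eqref{eq:concave} now give $\dot F^{ij}B_{ij}\geq\dot F^{ij}A_{ij}\geq F_y$.
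\end{proof}

\section{Proof of the Main Theorem}

For $v\neq0$ we define, wherever $|\sigma_v|<|v|$,
\begin{equation}\label{eq:psi}
\psi_v=\frac{2\left(\sigma_v-\langle v,\nu\rangle\right)}{|v|^2-\sigma_v^2}.
\end{equation}
Geometrically, $\psi_v$ is the curvature of the sphere which is tangent to $M_t$ at $X$ and has the same signed distance from $X+v$ as $M_t$ does. We will show that at each point some limit of these functions touches $\overline Z$ from below and satisfies the required inequality.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $F$ is concave. Let $y\neq x$, and take $v$ to be the chord $X(y,t)-X(x,t)$. Then $\sigma_v(x,t)=0$, so
\begin{equation}\label{eq:value}
\psi_v(x,t)=Z(x,y,t).
\end{equation}
Clear the denominator in \eqref{eq:psi} and apply $L$, keeping $v$ fixed. Since $L\langle v,\nu\rangle=0$ by \eqref{eq:basic}, and $\sigma_v(x,t)=0$, the result at $(x,t)$ is
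\[
|v|^2L\psi_v+2\psi_v|\nabla\sigma_v|_F^2=2\,\Box\sigma_v .
\]
Lemma \ref{lem:translate} therefore gives
\begin{equation}\label{eq:key}
L\psi_v(x,t)\leq2\big(\kappa_{\max}(y,t)-Z(x,y,t)\big)\frac{|\nabla\sigma_v|_F^2}{|v|^2}.
\end{equation}
The flow equation will not be used again. We next check that the functions $\psi_v$ lie below $\overline Z$, and that we can take limits of them.

\begin{lemma}\label{lem:below}
For every $v\neq0$ we have $\psi_v\leq\overline Z$ wherever $\psi_v$ is defined.
\end{lemma}

\begin{proof}[Proof of Lemma]
Fix $(x,t)$ and put $k=\overline Z(x,t)$, which we may assume finite. With $X$ and $\nu$ evaluated at $(x,t)$, let
\[
U(x,t)=\left\{p\in\RR^{n+1}:\ k|p-X|^2+2\langle p-X,\nu\rangle<0\right\}.
\]
According to the sign of $k$, this is a ball, a half-space or the exterior of a ball; for $k\neq0$ the centre is $c=X-\nu/k$ and the radius is $1/|k|$. It is connected, misses $M_t$ by the definition of $k$, and contains $X-\varepsilon\nu$ for small $\varepsilon>0$. Hence $U(x,t)\subset\Omega_t$, and so $\rho$ is no greater than the signed distance from $\partial U(x,t)$.

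If $k>0$ then $\rho(c,t)=-1/k$, and the Lipschitz bound gives $|\sigma_v+1/k|\leq|v+\nu/k|$. If $k<0$ then comparing the signed distances at $X+v$ gives $|v+\nu/k|\leq-(\sigma_v+1/k)$. In either case we square and multiply by $k$ to obtain
\[
2\sigma_v+k\sigma_v^2\leq2\langle v,\nu\rangle+k|v|^2 .
\]
For $k=0$ this inequality is the comparison of signed distances itself. Rearranging it gives $\psi_v\leq k$.
\end{proof}

\begin{lemma}\label{lem:limit}
Suppose that $(x_m,y_m,t_m)\to(x_0,y_0,t_0)$ with $x_m\neq y_m$ for $m\geq1$, and let $v_m=X(y_m,t_m)-X(x_m,t_m)$. Then a subsequence of $\psi_{v_m}$ converges smoothly on a fixed neighbourhood of $(x_0,t_0)$.
\end{lemma}

\begin{proof}[Proof of Lemma]
Write $v_m=s_me_m$ with $s_m>0$ and $|e_m|=1$, and pass to a subsequence with $(s_m,e_m)\to(s_0,e_0)$. It is enough to show that $\psi_{se}(x,t)$ extends to a smooth function of $(x,t,s,e)$ near $(x_0,t_0,s_0,e_0)$. If $s_0>0$ this is clear, because $X(x_0,t_0)+s_0e_0$ lies on $M_{t_0}$, where $\rho$ is smooth and vanishes. If $s_0=0$, Taylor's formula gives
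\[
\sigma_{se}=s\langle e,\nu\rangle+s^2a,\qquad a=\int_0^1(1-\tau)\,D^2\rho\big|_{(X+\tau se,\,t)}(e,e)\,d\tau ,
\]
with $a$ smooth for small $|s|$. Thus $\psi_{se}=2a/(1-b^2)$, where $b=\sigma_{se}/s=\langle e,\nu\rangle+sa$ is also smooth. Since $b$ vanishes at each $(x_m,t_m,s_m,e_m)$, it vanishes at the limit point, and $|b|<1$ nearby.
\end{proof}

By Lemma \ref{lem:below} and \eqref{eq:value}, the limit $\psi$ in Lemma \ref{lem:limit} satisfies
\begin{equation}\label{eq:support}
\psi\leq\overline Z\ \text{ near }(x_0,t_0),\qquad \psi(x_0,t_0)=\lim_{m\to\infty}Z(x_m,y_m,t_m),
\end{equation}
the limit being taken along the subsequence. As $M$ is compact, it follows that $\overline Z$ is finite and upper semicontinuous. It is lower semicontinuous because $Z$ is continuous where $x\neq y$. So $\overline Z$ is continuous.

Now fix $(x_0,t_0)$, put $k=\overline Z(x_0,t_0)$, and choose points $y_m\neq x_0$ such that $Z(x_0,y_m,t_0)\to k$ and $y_m$ converges to some $y_0\in M$. Apply Lemma \ref{lem:limit} with $(x_m,t_m)=(x_0,t_0)$. By \eqref{eq:support}, the limit $\psi$ touches $\overline Z$ from below at $(x_0,t_0)$.

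We pass to the limit in \eqref{eq:key}. Whether or not $y_0=x_0$, the point $X(y_0,t_0)$ lies on $\partial U(x_0,t_0)$. This hypersurface has all principal curvatures equal to $k$, and touches $M_{t_0}$ there from within $\Omega_{t_0}$, so
\[
\kappa_{\max}(y_0,t_0)\leq k .
\]
The last factor in \eqref{eq:key} is non-negative and stays bounded: At $(x_0,t_0)$ the vector $\nabla\sigma_{v_m}$ is the tangential part of $\nu(y_m,t_0)-\nu(x_0,t_0)$, which is $O(|v_m|)$ because $M_{t_0}$ is smooth, compact and embedded. We conclude that
\[
L\psi(x_0,t_0)\leq0 .
\]
If $t_0>0$ and $\phi$ is a test function for $\overline Z$ at $(x_0,t_0)$, then $\phi-\psi$ vanishes at that point and is non-negative at nearby points with $t\leq t_0$. Hence $L\phi\leq L\psi\leq0$ at $(x_0,t_0)$, and $\overline Z$ is a viscosity subsolution.

Finally, suppose that $F$ is convex. Replace $\nu$ by $-\nu$ and $\Omega_t$ by $\RR^{n+1}\setminus\overline{\Omega_t}$. Then $X$ solves \eqref{eq:flow} with the speed $A\mapsto-F(-A)$, which is concave, increasing and homogeneous on $-\Gamma$. The operator $L$ is unchanged, and the new interior sphere curvature is $-\underline Z$. The argument above applies, since it did not require $\Omega_t$ to be bounded or any curvature to be positive. Thus $-\underline Z$ is a viscosity subsolution.
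\end{proof}

\section{Conclusions and remarks}

We close with three comments on the argument:
\begin{enumerate}[label={(\arabic*).}]
\item The proof gives the inequality in the barrier sense of Calabi \cite{Calabi} at every point, with an explicit barrier. When $y_0\neq x_0$ the barrier is $\psi_v$ for the chord from $x_0$ to $y_0$. When $y_0=x_0$ it is $h(e_0^\top,e_0^\top)/|e_0^\top|^2$, where $e_0^\top$ is the tangential part of the constant vector $e_0$. The inequality usually drawn from Simons' identity thus arises as the limit of \eqref{eq:key} for short chords, and the second derivatives of $F$ never appear.
\item In \cite{ALM} the sign of the final error term comes from $\overline Z(x,t)\geq\kappa_{\max}(x,t)$. Here it comes from the same bound at the other end of the chord. Interlacing holds for any relative position of the two tangent spaces, which is why we need no critical point conditions and no matching of frames.
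\item The two-point computation yields more than Theorem \ref{thm:main}: Where $\overline Z>\kappa_{\max}$ it produces a favourable term quadratic in $\nabla\overline Z$, which is used in the sharp estimates of Brendle \cite{Brendle} and of Langford and Lynch \cite{LL}. We have not derived that refinement here.
\end{enumerate}

\end{document}
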